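\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}
\begin{center}
{\Large \bf Coherent States and the Ground State Energy of\\[2mm]
Weakly Anisotropic Spin $S\geq 1$ Ferromagnets}\\
\vspace{1.0cm}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\begin{abstract}
The ground state energy of the easy-plane Heisenberg ferromagnet is found for
weak exchange and single-ion anisotropy, at any fixed spin $s\geq1$ and in the
thermodynamic limit. Coherent states serve as an exact representation of the
ground state, and the Lee-Yang theorem controls the resulting Hamilton-Jacobi
equation. For the chain we prove an expansion through second order in the
anisotropy, including the magnon interaction term. At $s=1$ the variational
${\bf CP}^2$ value $D/2-D^2/16$ is replaced by
$D/2-D^{3/2}/(6\pi)-(1/32+1/(8\pi^2))D^2$, with an error $D^{5/2}$ up to
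logarithms. In higher dimensions the energy is obtained with a cubic error, up
to logarithms in the plane. In three dimensions it contains a term of the
Lee-Huang-Yang type.
\end{abstract}
\vspace{1.0cm}
\begin{enumerate}

\item The purpose of this work is to determine how the ground state of a
quantum ferromagnet of fixed spin responds to a weak easy-plane anisotropy. The
exchange and single-ion anisotropies are treated together:
\begin{equation}\label{H}
\hat H=\sum_{\langle nm\rangle}\bigl(s^2-\hat{\vec S}_n\hat{\vec S}_m
+\delta\,\hat S^z_n\hat S^z_m\bigr)+D\sum_n(\hat S^z_n)^2,
\qquad \delta,D\geq0 .
\end{equation}
The first sum runs over the bonds of a periodic cubic lattice with $L^d$ sites.
We write $E$ for the lowest eigenvalue and $e=\lim_{L\to\infty}E/L^d$.

Makhankov, Ag\"uero Granados and Makhankov [1] studied such models with
products of generalized coherent states (GCS) as trial functions. With $SU(2)$
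states they found the two anisotropies to be equivalent, once $D$ is multiplied
by $1-1/(2s)$. With ${\bf CP}^2$ states they obtained for the chain with $s=1$,
$\delta=0$, in our notation,
\begin{equation}\label{var}
e_{\rm var}=\frac D2-\frac{D^2}{16},\qquad
\langle\hat{\vec S}_n\hat{\vec S}_{n+1}\rangle_{\rm var}=1-\frac{D^2}{16}.
\end{equation}
These states have since become a standard tool [2], but they only bound $e$
from above.

Formal spin-wave expansions at arbitrary spin are reviewed in [3]. The chain
with $s=1/2$ is solved by the Bethe ansatz [4], and its $\delta^{3/2}$
singularity also appears in the theory of the exclusion process [5]. Rigorous
results of this kind cover the large spin limit [6], the free energy of the
isotropic ferromagnet [7], the Lee-Huang-Yang term of the dilute Bose gas [8]
and the leading term of the dilute lattice gas [9]. We know of no published
proof of even the first zero-point correction for model (\ref{H}) at fixed
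$s\geq1$. Here we prove it, and for the chain we also find the next term, which
lies beyond linear spin-wave theory. Put
$$\kappa=d\delta+\Bigl(1-\frac1{2s}\Bigr)D,\qquad \ell=\ln\frac1\kappa,$$
$$\varepsilon(k)=2\sum_{j=1}^d(1-\cos k_j),\qquad
\omega(k)=\sqrt{\varepsilon^2+2\kappa\varepsilon}.$$

{\bf Theorem.} {\it Fix $s\geq1$ and let $\kappa\to0$. For $d=1$,
\begin{equation}\label{main}
e=\frac{sD}2-\frac{\sqrt2\,s}{3\pi}\kappa^{3/2}
+\Bigl(\frac s8-\frac1{2\pi^2}\Bigr)\kappa^2-\frac{2s-1}{16}D^2
+O(\kappa^{5/2}\ell^5).
\end{equation}
For $d=2$ one has $e=e_0+O(\kappa^3\ell^2)$, and for $d\geq3$ one has
$e=e_0+O(\kappa^3)$, where
\begin{equation}\label{e0}
e_0=\frac{sD}2-\frac{2s-1}{16d}D^2+\frac{s\kappa^2}{8d}
+\frac s2\int_{[-\pi,\pi]^d}(\omega-\varepsilon-\kappa)\frac{d^dk}{(2\pi)^d}.
\end{equation}
The constants in the error terms depend only on $s$ and $d$.}

The term $-\kappa^2/(2\pi^2)$ comes from the interaction of magnons. It is the
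analogue of the $1/\pi^2$ term found by Popov for the one-dimensional Bose gas
[10].

The plan is the following. The second part expands the exact ground state in
spin GCS and shows that the overlap has no zeros in a polydisc.

In the third part the spin operators and their products are written in this
representation, which gives an exact Hamilton-Jacobi equation.

The fourth part bounds the quantum terms of that equation. The fifth part solves
it to spin-wave accuracy and settles $d\geq2$.

The sixth part computes the interaction term of the chain, together with the
spin reduction and the quadrupole moment.

Throughout, $\kappa$ is small and $L\geq L_0(\kappa)$. Constants in $O(\cdot)$
and $\lesssim$ do not depend on $L$, $\delta$, $D$ or the momenta. Note that
$\delta,D\leq2\kappa$. From now on $\int dk$ means the average over the $L^d$
lattice momenta in $(-\pi,\pi]^d$. It becomes the normalized integral when
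$L\to\infty$, and this limit is taken last.

\item {\large The ground state in the GCS representation}

Regard the spin at $n$ as the symmetric state of $2s$ spins one half, labelled
by $i\in n$, and let $\eta_i=\pm1$ be the eigenvalues of $\sigma^z_i$. States
are then functions of $\eta$. The constant function $1$ is the state polarized
along $x$, and
$$\chi_z(\eta)=\prod_n\prod_{i\in n}(1+z_n\eta_i),\qquad z_n\in{\bf C},$$
are the unnormalized $SU(2)$ GCS built on it.

The off-diagonal elements of $\hat H$ in the $S^z$ basis are nonpositive. Hence
there is a nonnegative ground state, and it is not orthogonal to $1$. Therefore
$$\Psi=\lim_{T\to\infty}e^{-T(\hat H-E)}1$$
is a nonzero, nonnegative ground state. It is invariant under the lattice
symmetries and under $\eta\to-\eta$. Normalize it by $\sum_\eta\Psi(\eta)=1$ and
put
\begin{equation}
f(z)=\sum_\eta\Psi(\eta)\chi_z(\eta).
\end{equation}
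This is an even polynomial, of degree at most $2s$ in each variable.

{\bf Lemma 1.} {\it $f(z)\neq0$ if $|z_n|<1$ for all $n$.}

This is a form of the Lee-Yang theorem of Asano and of Suzuki and Fisher [11];
see [12] for a recent application to ground states. We give a proof for model
(\ref{H}).

{\it Proof.} Associate with a state $\Psi$ the polynomial
$F(w)=\sum_\eta\Psi(\eta)\prod_{i:\eta_i=1}w_i$. Then
$f=F(w)\prod_n(1-z_n)^{2s}$ with $w_i=(1+z_n)/(1-z_n)$ for $i\in n$. So we must
show that $F\neq0$ when all ${\rm Re}\,w_i>0$. This holds for the state $1$.

Let $h_{ij}(\gamma)=\sigma^x_i\sigma^x_j+\sigma^y_i\sigma^y_j
+\gamma\sigma^z_i\sigma^z_j$. Since $(\hat S^z)^2=s(s+1)-(\hat S^x)^2-(\hat
S^y)^2$, on symmetric states we have
$$\hat H={\rm const}-\frac14\sum_{\langle nm\rangle}\sum_{i\in n,\,j\in m}
h_{ij}(1-\delta)-\frac D2\sum_n\sum_{i<j\in n}h_{ij}(0).$$
By the Trotter formula and the Hurwitz theorem, it suffices that
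$e^{th_{12}(\gamma)}$ preserve the property for $t\geq0$ and $|\gamma|\leq1$.

Call a polynomial stable if it has no zeros when all its variables lie in the
open upper half-plane. We use Theorem 1.1 of [13]: a linear map $\cal T$ on
multi-affine polynomials sends stable polynomials to stable ones, or to zero,
if ${\cal T}[\prod_i(w_i+v_i)]$ is stable in $(w,v)$. Apart from factors
$w_i+v_i$, this symbol is here the quadratic form
$$Q=a_1(w_1w_2+v_1v_2)+a_2(w_1v_2+w_2v_1)+a_3(w_1v_1+w_2v_2),$$
$$a_1=e^{t\gamma},\qquad a_2=e^{-t\gamma}\cosh2t,\qquad
a_3=e^{-t\gamma}\sinh2t .$$
The eigenvalues of $2Q$ are $a_1+a_2+a_3$, $a_1-a_2-a_3$, $a_2-a_1-a_3$ and
$a_3-a_1-a_2$. For $|\gamma|\leq1$ only the first is positive. Let $X$ be real
and let $Y$ have positive entries, so that $Q(Y)>0$. If
${\rm Im}\,Q(X+iY)=0$, then $X$ is $Q$-orthogonal to $Y$, whence $Q(X)\leq0$ and
${\rm Re}\,Q(X+iY)<0$. Thus $Q$ is stable. Our map is invertible and preserves
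the degree, so the upper half-plane may be rotated into the right one.
$\square$

We may now define $\Phi=\ln f$ in the polydisc, with $\Phi(0)=0$. Subscripts on
$\Phi$ denote derivatives. As a function of $z_n$ alone, $f$ has at most $2s$
zeros and none is in the open disc. Hence $|\Phi_n|\leq2s/(1-|z_n|)$. With the
Cauchy estimate this gives
\begin{equation}\label{LY}
|\Phi_n|+|\Phi_{nm}|\lesssim1\qquad\mbox{for}\quad\max_n|z_n|\leq\tfrac12,
\end{equation}
uniformly in the volume and in the anisotropy.

\item {\large Spin operators and their products}

Acting on $\chi_z$, the operators in (\ref{H}) become
$$\hat S^z_n\to sz_n+\tfrac12(1-z_n^2)\partial_n,$$
$$s^2-\hat{\vec S}_n\hat{\vec S}_m\to s(z_n-z_m)(\partial_n-\partial_m)
+\tfrac12(z_n-z_m)^2\partial_n\partial_m .$$
Both rules are immediate for $s=1/2$ and then follow by summing over $i\in n$,
$j\in m$. This is Dyson's representation of the magnons [14]. Introduce
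$$\mu_n=sz_n+\tfrac12(1-z_n^2)\Phi_n,\qquad
C_{nn}=\Phi_{nn}+\frac{\Phi_n^2}{2s},\qquad C_{nm}=\Phi_{nm}\quad(n\neq m).$$
The products of spin operators, applied to $f$ and divided by $f$, are
\begin{align*}
\hat S^z_n\hat S^z_m&:\quad\mu_n\mu_m+\tfrac14(1-z_n^2)(1-z_m^2)C_{nm},\\
(\hat S^z_n)^2&:\quad\frac s2+\Bigl(1-\frac1{2s}\Bigr)\mu_n^2
+\tfrac14(1-z_n^2)^2C_{nn}.
\end{align*}
With $D'=(1-1/(2s))D$, the Schr\"odinger equation takes the Hamilton-Jacobi form
\begin{align}
E-\frac{sD}2L^d={}&\sum_{\langle nm\rangle}\Bigl\{s(z_n-z_m)(\Phi_n-\Phi_m)
+\tfrac12(z_n-z_m)^2(\Phi_n\Phi_m+C_{nm})\Bigr\}\nonumber\\
&+\delta\sum_{\langle nm\rangle}\mu_n\mu_m+D'\sum_n\mu_n^2+\sum_nW_n,\label{HJ}
\end{align}
where $W_n$ is the translate of
$$W_0=\frac D4(1-z_0^2)^2C_{00}+\frac\delta4\sum_{j=1}^d(1-z_0^2)
(1-z_{{\bf e}_j}^2)C_{0{\bf e}_j}$$
and ${\bf e}_j$ are the unit vectors. The renormalized constant $D'$ of [1] thus
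appears in an exact equation. The Taylor expansion of (\ref{HJ}) is a
coupled-cluster hierarchy, of the kind usually truncated by hand [15]. We shall
close it by means of (\ref{LY}).

For an analytic function $G$ write
$$G[k_1,\dots,k_r]=\partial_{t_1}\cdots\partial_{t_r}G(z)\Big|_{t=0},\qquad
z_n=\sum_{\alpha=1}^rt_\alpha e^{ik_\alpha\cdot n}.$$
By the Cauchy estimate, this is at most $(2r)^r$ times the supremum of $|G|$ on
the polydisc of radius $1/2$. We need only $r\leq6$. So by (\ref{LY}) {\it all
brackets of $\Phi_n$, $\Phi_{nm}$, $C_{nm}$, $\mu_n$ and their products are
$O(1)$}. For momenta with zero sum define the symmetric functions
$$\varphi_r(k_1,\dots,k_r)=\Phi_0[k_2,\dots,k_r],\qquad
\varphi(k)=\varphi_2(k,-k).$$
Fourier inversion gives, with $K=-k_1-\dots-k_r$,
\begin{equation}\label{pin}
\Phi_{0m}[k_1,\dots,k_r]=\int dq\,e^{-iq\cdot m}
\varphi_{r+2}(K-q,q,k_1,\dots,k_r).
\end{equation}
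In particular, the values of $C_{00}$ and $C_{0{\bf e}_j}$ at $z=0$ are
$$c_0=\int\varphi\,dk,\qquad c_1=\int\varphi\cos k_1\,dk ,$$
where in $\cos k_1$ the subscript denotes the first Cartesian component. The
function $2s+\varphi(k)$ is the structure factor of $\sum_{i\in n}\eta_i$ in the
probability distribution $\Psi(\eta)$. Therefore
\begin{equation}\label{pos}
u(k):=s+\tfrac12\varphi(k)\geq0 .
\end{equation}

Now take brackets of (\ref{HJ}) at momenta with zero sum. Put
$\kappa(k)=\kappa-\delta\varepsilon(k)/2$,
$Y_j=\Phi_0\Phi_{{\bf e}_j}+C_{0{\bf e}_j}$,
${\cal E}=\sum_\alpha\varepsilon(k_\alpha)$ and
$$T_r=\sum_{\alpha<\beta}\sum_{j=1}^d(e^{ik_{\alpha j}}-1)(e^{ik_{\beta j}}-1)
\,Y_j[\mbox{the other $r-2$ momenta}].$$
The second line of (\ref{HJ}) has brackets $O(\kappa)$ per site, so that
\begin{equation}\label{hier}
s{\cal E}\varphi_r+T_r=O(\kappa),\qquad r=2,4,6 .
\end{equation}
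The orders $0$, $2$ and $4$ are also needed exactly. The linear and cubic parts
of $\mu_n$ are $sz_n+\frac12\Phi^{(1)}_n$ and
$\frac12\Phi_n^{(3)}-\frac12z_n^2\Phi_n^{(1)}$, where the superscript is the
degree in $z$. This gives
\begin{gather}
\frac E{L^d}=\frac{sD}2+w,\qquad w=\tfrac14(Dc_0+d\delta c_1),\label{o0}\\
s\varepsilon\varphi+\tfrac12c_1\varepsilon+\kappa(k)u^2=2w-\tfrac18P,\label{o2}\\
\sum_\alpha\Omega(k_\alpha)\,\varphi_4+T_4=2\sum_{\alpha\neq\beta}
\kappa(k_\alpha)u(k_\alpha)\varphi(k_\beta)-W_0[k_1,\dots,k_4],\label{o4}
\end{gather}
where
$$P(k)=DC_{00}[k,-k]+\delta\sum_jC_{0{\bf e}_j}[k,-k],\qquad
\Omega=s\varepsilon+\kappa(k)u .$$

\item {\large Bounds on the quantum terms}

Let $\lambda=\sqrt\kappa$ for $d=1$, $\lambda=\kappa\ell$ for $d=2$ and
$\lambda=\kappa$ for $d\geq3$. Then
$\int\min(1,\kappa/\varepsilon)\,dk\lesssim\lambda$.

Equation (\ref{hier}) with $r=2$ reads
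$\varepsilon(2s\varphi+c_1)=O(\kappa)$. Since $\varphi$ and $c_1$ are bounded,
$\varphi=-c_1/(2s)+O(\min(1,\kappa/\varepsilon))$. The constant drops out on
integration against $\cos k_1$, and we find
\begin{equation}\label{two}
|\varphi|\lesssim\lambda+\min(1,\kappa/\varepsilon),\qquad
|c_0|+|c_1|+\int|\varphi|\,dk\lesssim\lambda .
\end{equation}
The next lemma is the only place where $s=1/2$ has to be excluded.

{\bf Lemma 2.} {\it For all $k_1,k_2$, the brackets $C_{00}[k_1,k_2]$ and
$C_{0{\bf e}_j}[k_1,k_2]$ are $O(\lambda)$.}

{\it Proof.} Let $M$ be the maximum of $|C_{0{\bf e}_j}[k_1,k_2]|$ over
$j,k_1,k_2$. For four momenta with zero sum put
$$X=\varphi_4+\frac1s\sum_{\alpha<\beta}\varphi(k_\alpha)\varphi(k_\beta).$$
The part of $T_4$ that contains $C$ is bounded by
$$M\sum_{\alpha<\beta}\sqrt{\varepsilon(k_\alpha)\varepsilon(k_\beta)}
\leq\tfrac32M{\cal E}.$$
The rest of $T_4$ is
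$\sum_{\alpha<\beta}\Gamma_{\alpha\beta}\varphi(k_\alpha)\varphi(k_\beta)$,
where for instance
$$\Gamma_{34}=\sum_j(e^{ik_{1j}}-1)(e^{ik_{2j}}-1)(e^{ik_{3j}}+e^{ik_{4j}}).$$
Write $v=(k_3+k_4)/2$ and $k_2=-k_1-2v$. Then
\begin{align*}
\Gamma_{34}&=4\sum_j\cos\frac{k_{3j}-k_{4j}}2\,
\bigl(\cos v_j-\cos(k_{1j}+v_j)\bigr),\\
\varepsilon(k_1)+\varepsilon(k_2)&=4\sum_j\bigl(1-\cos v_j\cos(k_{1j}+v_j)\bigr).
\end{align*}
Hence $|{\cal E}-\Gamma_{\alpha\beta}|\lesssim\varepsilon(k_\alpha)
+\varepsilon(k_\beta)$. By (\ref{two}),
$\varepsilon|\varphi|\lesssim\kappa+\lambda\varepsilon$. Equation (\ref{hier})
with $r=4$ now gives
$$s{\cal E}|X|\leq\tfrac32M{\cal E}+O(\kappa+\lambda{\cal E}).$$
Since also $X=O(1)$, at the momenta $(K-q,q,k_1,k_2)$ we have
\begin{equation}\label{X}
|X|\leq\frac{3M}{2s}+O\bigl(\lambda+\min(1,\kappa/\varepsilon(q))\bigr).
\end{equation}

Insert $\varphi_4$ into (\ref{pin}). Five of the six products in $X-\varphi_4$
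contain $\varphi(q)$ or $\varphi(K-q)$ and contribute $O(\lambda)$. The sixth,
$\varphi(k_1)\varphi(k_2)/s$, does not depend on $q$. It integrates to zero for
$m={\bf e}_j$, and for $m=0$ it equals $(\Phi_0^2/2s)[k_1,k_2]$. In both cases
$$C_{0m}[k_1,k_2]=\int dq\,e^{-iq\cdot m}X+O(\lambda).$$
The function $X$ is symmetric under $q\to K-q$. For $m={\bf e}_j$ we may
therefore replace the exponential by its symmetrization, of modulus
$|\cos(q_j-K_j/2)|$. The mean of this modulus tends to $2/\pi$ as $L\to\infty$,
uniformly in $K$. So (\ref{X}) yields
$$M\leq\Bigl(\frac3{\pi s}+o(1)\Bigr)M+O(\lambda).$$
As $3/(\pi s)<1$ for $s\geq1$, we get $M\lesssim\lambda$. The case $m=0$ then
follows from (\ref{X}). $\square$

In the next order a bound at small momenta will be enough.

{\bf Lemma 3.} {\it Let $d=1$ and
$\rho_4=\sqrt\kappa+\sum_{\alpha=1}^4|k_\alpha|$. Then $C_{00}[k_1,\dots,k_4]$
and $C_{01}[k_1,\dots,k_4]$ are $O(\rho_4\ell)$.}

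{\it Proof.} Use (\ref{hier}) with $r=6$ at $(K-q,q,k_1,\dots,k_4)$. Up to errors
$O(\rho_4(\rho_4+|q|))$, we have ${\cal E}=2\varepsilon(q)$ and
$T_6=\varepsilon(q)Y_1[k_1,\dots,k_4]$. Indeed, every pair in $T_6$ other than
$(K-q,q)$ has a factor $e^{ik_\alpha}-1$. All brackets being bounded, we obtain
$$\varphi_6=-\frac1{2s}Y_1[k_1,\dots,k_4]+O\bigl(\min(1,\rho_4/|q|)\bigr).$$
The error has integral $O(\rho_4\ell)$, so (\ref{pin}) proves the claim for
$C_{01}$. It also gives
$$C_{00}[k_1,\dots,k_4]=\frac1{2s}\bigl(\Phi_0(\Phi_0-\Phi_1)-C_{01}\bigr)
[k_1,\dots,k_4]+O(\rho_4\ell).$$
A bracket of $\Phi_1$ is that of $\Phi_0$ times a phase $1+O(\rho_4)$. The
Leibniz rule completes the proof. $\square$

\item {\large Spin-wave energy}

By (\ref{two}) and Lemma 2, both $w$ and $P$ are $O(\kappa\lambda)$. Integrate
(\ref{o2}) over $k$, using $\int\varepsilon\varphi=2d(c_0-c_1)$,
$\int\kappa(k)=D'$ and $u^2-s^2=O(|\varphi|)$:
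$$2sd(c_0-c_1)+dc_1+s^2D'=O(\kappa\lambda).$$
This eliminates $c_0$ from (\ref{o0}):
\begin{equation}\label{w}
w=\frac\kappa4c_1-\frac{2s-1}{16d}D^2+O(\kappa^2\lambda).
\end{equation}

To find $c_1$, write (\ref{o2}) as a quadratic equation for $u$:
\begin{equation}\label{ric}
2s\varepsilon(u-s)+\kappa u^2=g\varepsilon+R,
\end{equation}
$$g=\tfrac12(\delta s^2-c_1)=O(\lambda),\qquad
R=2w-\tfrac18P+\tfrac12\delta\varepsilon(u^2-s^2)=O(\kappa\lambda).$$
It is convenient to use the function $b(k)=1-(\omega-\varepsilon)/\kappa$, for
which
\begin{equation}\label{b}
\varepsilon=\kappa\frac{(1-b)^2}{2b},\qquad\omega=\kappa\frac{1-b^2}{2b},\qquad
0<b\leq\min\Bigl(1,\frac\kappa{2\varepsilon}\Bigr).
\end{equation}
Put $B=\int b\,dk=O(\lambda)$. The left side of (\ref{ric}) vanishes at
$u_0=s(1-b)$. For $\Delta=u-u_0$, that is $\varphi=-2sb+2\Delta$, we get
\begin{equation}\label{Delta}
(2s\omega+\kappa\Delta)\Delta=g\varepsilon+R .
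\end{equation}
Here the positivity (\ref{pos}) selects the root, because it implies
\begin{equation}\label{den}
2s\omega+\kappa\Delta=2s\varepsilon+\kappa(u+u_0)\geq
\max(s\omega,\kappa|\Delta|).
\end{equation}
Since $0\leq\omega-\varepsilon\leq\kappa$ and $\Delta=O(1)$, it follows that
$$\Delta-\frac g{2s}=O\bigl(\min(1,\kappa\lambda/\omega)\bigr).$$
Now $\omega$ is comparable to $|k|(|k|+\sqrt\kappa)$. Using the bound $1$ for
$|k|<\kappa$, we obtain
\begin{equation}\label{I}
I:=\int\Delta\cos k_1\,dk=
\begin{cases}O(\kappa\ell),&d=1,\\O(\kappa^2\ell^2),&d=2,\\
O(\kappa^2),&d\geq3.\end{cases}
\end{equation}
By cubic symmetry and (\ref{b}),
$$\int b\cos k_1\,dk=B-\frac1{2d}\int\varepsilon b\,dk
=B-\frac\kappa{4d}+O(\kappa\lambda).$$
Therefore
\begin{equation}\label{c1}
c_1=-2sB+\frac{s\kappa}{2d}+2I+O(\kappa\lambda),
\end{equation}
and (\ref{o0}), (\ref{w}) become
\begin{equation}\label{en}
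\frac E{L^d}=\frac{sD}2-\frac{2s-1}{16d}D^2+\frac{s\kappa^2}{8d}
-\frac{s\kappa}2B+\frac\kappa2I+O(\kappa^2\lambda).
\end{equation}
As $-\kappa b=\omega-\varepsilon-\kappa$, the first four terms tend to $e_0$.
Together with (\ref{I}) this proves the Theorem for $d\geq2$.

The integral in (\ref{e0}) can be expanded explicitly. For $d=2$ the density of
states of $\varepsilon$ is $1/(4\pi)+O(\varepsilon)$, and the lattice Green
function is $\int dk/(\varepsilon+\kappa)=\ln(32/\kappa)/(4\pi)+O(\kappa\ell)$.
Add and subtract $\kappa^2/(2(\varepsilon+\kappa))$ in the integrand and use
$$\int_0^\infty\Bigl(\sqrt{t^2+2t}-t-1+\frac1{2(t+1)}\Bigr)dt
=\frac14-\frac{\ln2}2 .$$
The result is
\begin{equation}
e=\frac{sD}2-\frac{2s-1}{32}D^2-\frac{s\kappa^2}{16\pi}
\Bigl(\ln\frac{64}\kappa-\frac12-\pi\Bigr)+O(\kappa^3\ell^2).
\end{equation}
For $d=3$ the density of states is
$\sqrt\varepsilon\,(1+O(\varepsilon))/(4\pi^2)$. Add and subtract
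$\kappa^2/(2\varepsilon)$ and use
$$\int_0^\infty\sqrt t\,\Bigl(\sqrt{t^2+2t}-t-1+\frac1{2t}\Bigr)dt
=\frac{16\sqrt2}{15}.$$
With Watson's integral $G=\int dk/\varepsilon=0.2527\ldots$, we have
\begin{equation}
e=\frac{sD}2-\frac{2s-1}{48}D^2-\frac s4\Bigl(G-\frac16\Bigr)\kappa^2
+\frac{2\sqrt2\,s}{15\pi^2}\kappa^{5/2}+O(\kappa^3).
\end{equation}

\item {\large Magnon interaction in the chain}

For $d=1$ the term $\kappa I/2$ in (\ref{en}) contributes at order $\kappa^2$.
To evaluate it we need the leading part of $P$, and hence the four-point
function.

1) {\it The four-point function.} For momenta $p$, $q$ put
$$b=b(p),\quad b'=b(q),\quad\rho=\sqrt\kappa+|p|,\quad
\theta=\sqrt\kappa+\max_k|\Delta(k)| .$$
So far we know only that $\theta=O(1)$. From (\ref{two}) we have
$\varepsilon|\varphi|\lesssim\sqrt\kappa$ and $\varepsilon\varphi^2\lesssim
\kappa$. With Lemma 2 this gives
\begin{equation}\label{y}
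y(p):=Y_1[p,-p]=2\varphi(p)^2\cos p+C_{01}[p,-p]=8s^2b^2+O(\theta).
\end{equation}

Take (\ref{o4}) at the momenta $(p,-p,q,-q)$. The pairs $(q,-q)$ and $(p,-p)$
contribute $\varepsilon(q)y(p)+\varepsilon(p)y(q)$ to $T_4$. Each of the
following is $O(\ell\theta\rho(\rho+|q|))$:

a) the terms $(\Omega-s\omega)\varphi_4$, because
$\Omega-s\omega=\kappa\Delta-\delta\varepsilon u/2$;

b) the bracket of $W_0$, which is $O(\kappa\ell(\rho+|q|))$ by (\ref{two}) and
Lemmas 2 and 3;

c) the other four pairs in $T_4$, whose sum is
$$-2\varepsilon(p)\varepsilon(q)\varphi(p)\varphi(q)+O(\sqrt\kappa\,|p||q|);$$

d) the error made on the right of (\ref{o4}) when $\kappa(k)$, $u(k)$,
$\varphi(k)$ are replaced by $\kappa$, $s(1-b(k))$, $-2sb(k)$.

Hence $\xi=\varphi_4(p,-p,q,-q)+y(p)/(2s)$ satisfies
\begin{align*}
2s\bigl(\omega(p)+\omega(q)\bigr)\xi={}&
y(p)\bigl(\omega(p)+\omega(q)-\varepsilon(q)\bigr)-\varepsilon(p)y(q)\\
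&-8s^2\kappa\,(3b+3b'-b^2-b'^2-4bb')+O\bigl(\ell\theta\rho(\rho+|q|)\bigr).
\end{align*}
The coefficients of $y(p)$ and $y(q)$ are $O(\rho^2)$, so (\ref{y}) may be
substituted within the same error. By (\ref{b}) the main term on the right is
then
$$4s^2\kappa\,\frac{b+b'}b\,\bigl\{(1-b)^2(2-b-b')-2(1-bb')\bigr\},$$
while
$$\omega(p)+\omega(q)=\kappa\,\frac{(b+b')(1-bb')}{2bb'}\gtrsim|q|(\rho+|q|).$$
Dividing, we obtain for $q\neq0$
\begin{equation}\label{xi}
\xi=\xi_0+O\Bigl(\frac{\ell\theta\rho}{|q|}\Bigr),\qquad
\xi_0=-8sb'+4s(1-b)^2\,b'\,\frac{2-b-b'}{1-bb'} .
\end{equation}
The last fraction lies between $1$ and $2$; we give it the value $1$ at
$b=b'=1$. Thus $|\xi_0|\lesssim b'$. Both $\xi$ and $\xi_0$ are bounded, so the
region $|q|<\kappa$ contributes $O(\kappa)$ to their integrals. Consequently
$$\int|\xi-\xi_0|\,dq\lesssim\ell^2\theta\rho,\qquad
\int(1-\cos q)|\xi_0|\,dq\lesssim\kappa .$$
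Moreover,
$$\int\xi_0\,dq=-8sB+4s(1-b)^2J,\qquad
J(p)=\int b'\,\frac{2-b-b'}{1-bb'}\,dq\leq2B .$$
Formula (\ref{pin}) now gives
\begin{align*}
C_{01}[p,-p]&=\int\xi\cos q\,dq=\int\xi_0\,dq+O(\ell^2\theta\rho),\\
C_{00}[p,-p]&=\int\xi\,dq-\frac{y(p)}{2s}+\frac{\varphi(p)^2}s
=\Bigl(1-\frac1{2s}\Bigr)\int\xi_0\,dq+O(\ell^2\theta\rho).
\end{align*}
In the second line we used the definition of $y$ and
$\varepsilon\varphi^2\lesssim\kappa$. The two anisotropies again combine into
$\kappa$:
\begin{equation}\label{P}
P(p)=-8s\kappa B+8s\varepsilon bJ+O(\kappa\ell^2\theta\rho).
\end{equation}

2) {\it The correction to the structure factor.} By (\ref{w}), (\ref{I}) and
(\ref{c1}),
$$2w=-s\kappa B+O(\kappa^2\ell),\qquad g=sB+O(\kappa\ell).$$
The constant terms of $2w$ and $P/8$ cancel in $R$. Also
$\delta\varepsilon(u^2-s^2)=O(\kappa^2+\kappa^{3/2}\varepsilon)$. So
(\ref{Delta}) becomes
\begin{equation}\label{fine}
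(2s\omega+\kappa\Delta)\Delta=\varepsilon\,(g-sbJ)+O(\kappa\ell^2\theta\rho).
\end{equation}
Since $g$ and $J$ are $O(\sqrt\kappa)$ and $\kappa|p|\lesssim\sqrt\kappa\,
\omega$, the right side is
$$O\bigl(\sqrt\kappa\,(1+\ell^2\theta)\,\omega+\kappa^{3/2}\ell^2\theta\bigr).$$
By (\ref{den}),
$$\theta\lesssim\sqrt\kappa+\sqrt\kappa\,\ell^2\theta
+(\sqrt\kappa\,\ell^2\theta)^{1/2},$$
and therefore $\theta\lesssim\sqrt\kappa\,\ell^2$.

Insert this in (\ref{fine}), move $\kappa\Delta^2$ into the error, and divide by
$s\omega\gtrsim|p|\rho$:
$$2\Delta=\frac{1-b}{1+b}\Bigl(\frac gs-bJ\Bigr)
+O\Bigl(\frac{\kappa^{3/2}\ell^4}{|p|}\Bigr).$$
We integrate against $\cos p$. For $|p|<\kappa$ both $\Delta$ and the main term
are $O(\sqrt\kappa\,\ell^2)$, so the total error is $O(\kappa^{3/2}\ell^5)$. Put
$$A=\int\frac b{1+b}\,dp=O(\sqrt\kappa).$$
Using $(1-b)/(1+b)=1-2b/(1+b)$ and $b(1-\cos p)\lesssim\kappa$, we find
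\begin{align*}
2I&=-2AB-\int b\,\frac{1-b}{1+b}\,J\,dp+O(\kappa^{3/2}\ell^5)\\
&=-\iint bb'\Bigl\{\frac2{1+b}+\frac{1-b}{1+b}\cdot\frac{2-b-b'}{1-bb'}\Bigr\}
dp\,dq+O(\kappa^{3/2}\ell^5).
\end{align*}
After symmetrization in $b$ and $b'$ the expression in braces is
$$\frac{2+b+b'}{(1+b)(1+b')}+\frac{2-b-b'}{(1+b)(1+b')}=\frac4{(1+b)(1+b')}.$$
The double integral factorizes:
\begin{equation}\label{Ifin}
I=-2A^2+O(\kappa^{3/2}\ell^5).
\end{equation}

3) {\it The energy.} Let $L\to\infty$ and put $t=\sqrt{\kappa/2}$. We have
$2b/(1+b)=1-\varepsilon/\omega$. The substitution $v=\cos(k/2)$ makes both
integrals elementary:
$$A=\frac{\arctan t}\pi,\qquad
\kappa B=\frac4\pi\bigl((1+t^2)\arctan t-t\bigr).$$
Thus
$$\frac\kappa2I=-\frac{\kappa^2}{2\pi^2}+O(\kappa^{5/2}\ell^5),\qquad
\frac{s\kappa}2B=\frac{\sqrt2\,s}{3\pi}\kappa^{3/2}+O(\kappa^{5/2}).$$
Substitution in (\ref{en}) gives (\ref{main}). The Theorem is proved.

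Although the proof does not cover $s=1/2$, that case offers an independent check
of the constants. With $\cos\nu=1-\delta$ and $D=0$, the exact energy [4] is
$$e=\frac\delta4-\sin\nu\int_0^\infty
\bigl(1-\tanh((\pi-\nu)x)\coth\pi x\bigr)dx .$$
The integral equals
$$\frac\nu8+\frac{\nu^2}{12\pi}+\Bigl(\frac1{8\pi^2}-\frac1{192}\Bigr)\nu^3
+O(\nu^4).$$
Hence
$$e=-\frac{\sqrt2}{6\pi}\delta^{3/2}+\Bigl(\frac1{16}-\frac1{2\pi^2}\Bigr)
\delta^2+O(\delta^{5/2}),$$
which is (\ref{main}) at $s=1/2$.

4) {\it Spin reduction and quadrupole moment.} Take any ground state of the
chain, average over the sites, and pass to any limit as $L\to\infty$. Let $V$ be
the mean anisotropy energy per site. The ground state energy for the constants
$(\tau\delta,\tau D)$ is concave in $\tau$, and $V$ lies between its left and
right difference quotients at $\tau=1$. Apply (\ref{main}) at
$\tau=1\pm\sqrt\kappa\,\ell^{5/2}$ to get
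$$V=\frac{sD}2-\frac{\sqrt2\,s}{2\pi}\kappa^{3/2}+O(\kappa^2\ell^{5/2}).$$
The exchange energy per site is $e-V$. Therefore
\begin{equation}\label{red}
\langle\hat{\vec S}_n\hat{\vec S}_{n+1}\rangle
=s^2-\frac{\sqrt2\,s}{6\pi}\kappa^{3/2}+O(\kappa^2\ell^{5/2}).
\end{equation}
For the single-ion model, $\delta=0$, we also have
\begin{equation}\label{Q}
Q^{zz}=\langle(\hat S^z_n)^2\rangle=\frac VD
=\frac s2-\frac{2s-1}{2\sqrt2\,\pi}\sqrt\kappa+O(\kappa\ell^{5/2}).
\end{equation}

\item {\large Conclusion}

The results lead to the following statements.\\
1) For the spin-one chain with single-ion anisotropy, the variational formulas
(\ref{var}) are replaced by
\begin{gather*}
e=\frac D2-\frac{D^{3/2}}{6\pi}-\Bigl(\frac1{32}+\frac1{8\pi^2}\Bigr)D^2
+O(D^{5/2}\ell^5),\\
\langle\hat{\vec S}_n\hat{\vec S}_{n+1}\rangle=1-\frac{D^{3/2}}{12\pi}
+O(D^2\ell^{5/2}).
\end{gather*}
The product states miss the leading correction to the classical energy, and the
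true coefficient of $D^2$ is different as well. By (\ref{Q}) the quadrupole
moment moves away from its classical value as $\sqrt D$.\\
2) The equivalence of exchange and single-ion anisotropy, found in [1] for
$SU(2)$ states, survives quantum fluctuations. To the accuracy of the Theorem,
$e-sD/2$ depends on $\kappa$ alone, except for the term $-(2s-1)D^2/(16d)$. At
$s=d=1$ this is exactly the ${\bf CP}^2$ gain in (\ref{var}). The ${\bf CP}^2$
calculation thus gives the correct leading difference between the two models.\\
3) The reduction (\ref{red}) of the spin correlation is present for pure
exchange anisotropy too, where the trial states of [1] show none.\\
4) The proof concerns the ground state of the ferromagnet at weak anisotropy. It
does not establish long-range order, and it makes no claim about the classical
equations of motion. Higher orders of the expansion would require an analogue of
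Lemma 2 for six and more magnons.

\end{enumerate}

\end{document}
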